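\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mprop}{Proposition}
\newtheorem{mdefinition}{Definition}
\newtheorem{mhyp}{Hypothesis}
\newtheorem{mnotation}{Notation}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ov}{\overline}
\newcommand{\vphi}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
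\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Ac}{\operatorname{A}^\circ}

\title{Stabilizer Chains in Fusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one can decide in polynomial time whether given homomorphisms between subgroups of a finite $p$-group $S$ generate a saturated fusion system and, if they do, whether a further homomorphism belongs to it. The proof rests on an orbit--stabilizer criterion for saturation, which replaces the saturation axioms by $O(|S|^2)$ conditions along one chief series of $S$. Without saturation, membership cannot be decided in polynomial time unless the exponential time hypothesis fails.
\end{abstract}

\maketitle

\section{Introduction}

A new fusion system is nearly always given by generators, and the work lies in proving that it is \textit{saturated} in the sense of Puig \cite{Puig} and Broto, Levi and Oliver \cite{BLO}. The product $\F_0T$ of a normal subsystem with a $p$-subgroup, due to Aschbacher \cite{Asc}, is a typical case. Henke \cite{Hen} defines it by a short list of automorphism groups, and most of her paper is needed to establish saturation. She also points out that, even afterwards, it is hard to say which automorphisms of a given subgroup lie in the product. Two general questions arise. Do given morphisms generate a saturated fusion system? If so, which morphisms does it contain?

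\smallskip

Both questions are met constantly in the computer searches for exotic fusion systems \cite{AOV,PS,BGLvB}. The saturation tests in use, for instance the one in \cite[Section~3]{BGLvB}, run through the centric subgroups. The number of these is not bounded by any polynomial in the order of the underlying $p$-group: an extraspecial group of order $p^{2m+1}$ has more than $p^{m(m+1)/2}$ maximal abelian subgroups. For permutation groups, the membership question was settled by the stabilizer chains of Sims \cite{Sims}, which Furst, Hopcroft and Luks \cite{FHL} showed to be computable in polynomial time. We prove that saturated fusion systems have stabilizer chains too, and that having one is equivalent to being saturated.

\begin{mhyp}\label{Hyp}
Let $p$ be a prime and $S$ a group of order $p^n$. Fix a chief series $1=Z_0<Z_1<\dots<Z_n=S$ and, for $1\leq i\leq n$, a generator $z_i$ of $Z_i/Z_{i-1}$.
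\end{mhyp}

By a \textit{map} we mean an injective homomorphism from a subgroup of $S$ into $S$. For a set $\Sigma$ of maps, $\<\Sigma\>_S$ is the smallest fusion system on $S$ containing $\Sigma$. In algorithms, $S$ is given by its multiplication table and a map by its list of values.

\begin{mtheorem}\label{MainThm}
Let $\Sigma$ be a set of maps and $\F=\<\Sigma\>_S$. Each of the following can be done by a deterministic algorithm in time polynomial in $|S|$ and $|\Sigma|$.
\begin{itemize}
\item[(a)] Decide whether $\F$ is saturated and, if it is, find a generating set for $\F$ with fewer than $2|S|$ elements.
\item[(b)] If $\F$ is saturated, decide whether a given map is a morphism in $\F$.
\end{itemize}
\end{mtheorem}

The polynomials do not depend on $p$. To our knowledge, no polynomial-time algorithm was known for either problem. One might expect to prove (a) by computing the relevant morphisms of $\F$ and then checking the axioms. The next proposition shows that already the first step is an obstacle, so the saturation hypothesis in (b) is essential.

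\begin{mprop}\label{HardProp}
Fix $p$. Suppose membership of a map in $\<\Sigma\>_S$ can be decided in time polynomial in $|S|$ and $|\Sigma|$ for all elementary abelian $p$-groups $S$ and all $\Sigma$. Then $3$-SAT in $v$ variables can be solved in time $2^{O(\sqrt{v})}$, contrary to the exponential time hypothesis of \cite{IP}.
\end{mprop}

Nor can $|S|$ be replaced by $\log|S|$ in the bound on generating sets: Example~\ref{Many} gives saturated fusion systems which need $|S|^{c/\log\log|S|}$ generators.

\smallskip

Behind Theorem~\ref{MainThm} is a description of all saturated fusion systems on $S$. We say that a map $\sigma$ \textit{has level $i$} if $Z_i\leq\dom\sigma$ and $[Z_j,\sigma]\leq Z_{j-1}$ for $1\leq j\leq i$. Such a map also has every smaller level. If $\sigma$ has level $i-1$ and the coset $y\in S/Z_{i-1}$ is contained in $\dom\sigma$, then $y\sigma\in S/Z_{i-1}$, and we say that $\sigma$ is \textit{defined at $y$}. We write $S_y$ for the preimage in $S$ of $C_{S/Z_{i-1}}(y)$. Finally, $\Sigma^\pm$ consists of the members of $\Sigma$, their inverses and the inner automorphisms of $S$.

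\begin{mdefinition}\label{TableDef}
A \textbf{table} consists, for each $1\leq i\leq n$, of a set $Y_i$ of elements of order $p$ in $S/Z_{i-1}$ with $z_i\in Y_i$, together with maps
$$\chi_y\colon S_y\to S\quad(y\in Y_i)$$
of level $i-1$ such that $y\chi_y=z_i$ and $\chi_{z_i}=\id_S$. Set $\T_i:=\{\chi_y: y\in Y_j,\ j>i\}$ and $\T:=\T_0$. The table is \textbf{closed} if the following hold for each $i$:
\begin{itemize}
\item[(T1)] $|Y_i|$ is prime to $p$.
\item[(T2)] If $y\in Y_i$ and $\tau\in\T_{i-1}^\pm$ is defined at $y$, then $y\tau\in Y_i$ and $\chi_y^{-1}\tau\chi_{y\tau}\in\<\T_i\>_S$.
\end{itemize}
\end{mdefinition}

Composites of maps are always taken on the largest domain on which they are defined.

\begin{mtheorem}\label{TableThm}
A fusion system on $S$ is saturated if and only if it is generated by a closed table.
\end{mtheorem}

A table has fewer than $2|S|$ entries, and (T2) involves fewer than $10|S|^2$ pairs $(y,\tau)$. The domains of the entries depend only on $S$ and the chief series, not on the fusion system. Condition (T2) refers only to the smaller system $\<\T_i\>_S$, whose saturation is known by induction. This is how we avoid the obstacle in Proposition~\ref{HardProp}.

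\smallskip

Theorem~\ref{TableThm} comes from iterating a one-step criterion, Theorem~\ref{Step}. Its closest predecessor is the criterion of Levi and Oliver \cite[Prop.~1.1]{LO}, which deduces saturation from that of the centralizers of all classes of elements of order $p$. We borrow their idea of moving a problem into a centralizer. Our criterion needs only one class and works modulo a normal subgroup, so the recursion does not branch. It relies on the saturation theorem of \cite{BCGLO}. The subgroups $S_y$ occur in a recent theorem of Gautam, described in \cite[Section~3]{BGLvB}: every essential subgroup is conjugate to a subgroup of this form. The completion procedure in Section~\ref{S5} is modelled on \cite{FHL}, but the argument for groups does not carry over, because composing maps shrinks their domains. We use neither the classification of finite simple groups nor models or linking systems.

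\smallskip

Section~\ref{S2} contains preliminary lemmas, and Section~\ref{S3} the one-step criterion. Theorem~\ref{TableThm} is proved in Section~\ref{S4}. In Section~\ref{S5} we show how to find a table, and in Section~\ref{S6} we prove Theorem~\ref{MainThm}. Section~\ref{S7} contains applications to control of fusion and to products, Example~\ref{Many}, and the proof of Proposition~\ref{HardProp}. Our terminology is that of \cite{AKO}, and maps act on the right.

\begin{mnotation}
For a fusion system $\F$ on $S$, let $\F^{(i)}$ be the subsystem on $S$ generated by the $\F$-morphisms of level $i$. The \textbf{basic orbits} of $\F$ are the sets
$$X_i(\F):=\{z_i\sigma:\sigma\mbox{ an $\F$-morphism of level $i-1$ with }Z_i\leq\dom\sigma\}.$$
\end{mnotation}

\section{Preliminaries}\label{S2}

We use the following known results. In (F1)--(F4), $\F$ is a saturated fusion system on $S$.

\begin{itemize}
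\item[(F1)] Fully centralized subgroups are receptive, and fully normalized subgroups are fully automized. If $E$ is fully normalized and $Q\in E^\F$, then some $\nu\in\Hom_\F(N_S(Q),S)$ satisfies $Q\nu=E$ \cite[I.2.5, I.2.6]{AKO}.
\item[(F2)] $\F$ is generated by the groups $\Aut_\F(E)$, where $E=S$ or $E$ is essential \cite[I.3.5]{AKO}.
\item[(F3)] If $E$ is essential, then $E$ is centric and $O_p(\Out_\F(E))=1$. The elements of $\Aut_\F(E)$ which extend in $\F$ to a larger subgroup generate a proper subgroup $H_E$ of $\Aut_\F(E)$ \cite[I.3.3]{AKO}.
\item[(F4)] Let $Q$ be fully $K$-normalized for some $K\leq\Aut(Q)$. Then $N_\F^K(Q)$ is saturated. For every $\vphi\in\Hom_\F(Q,S)$ there is $\kappa\in K$ such that $\vphi^{-1}\kappa$ extends in $\F$ to $(Q\vphi)N_S^{K^\vphi}(Q\vphi)$ \cite[I.5.2, I.5.5]{AKO}.
\item[(F5)] Let $\F$ be any fusion system on $S$, and let $\HH$ be a set of subgroups closed under $\F$-conjugacy. Suppose that $\F$ is generated by morphisms between members of $\HH$, and that each member of $\HH$ has a fully automized and receptive conjugate. Suppose also that each $\F$-centric subgroup outside $\HH$ has a conjugate $Q$ with $\Out_S(Q)\cap O_p(\Out_\F(Q))\neq1$. Then $\F$ is saturated \cite[Thm.~2.2]{BCGLO}, \cite[I.3.10]{AKO}.
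\end{itemize}

We also use that the automorphisms of a $p$-group which act trivially on all factors of a normal series form a $p$-group \cite[8.2.2]{KS}.

\smallskip

A \textit{flag} of $S$ is a chain $\W=(1=W_0<\dots<W_m=W)$ of normal subgroups of $S$ with factors of order $p$; we allow $m=0$. A map $\sigma$ \textit{fixes} $\W$ if $W\leq\dom\sigma$ and $[W_j,\sigma]\leq W_{j-1}$ for all $j$. Inner automorphisms fix $\W$, and so do inverses and composites of maps fixing $\W$. A fusion system \textit{fixes} $\W$ if it is generated by such maps. Each of its morphisms then extends to one which fixes $\W$.

\smallskip

In this section and the next, $\W$ is a flag, $\ov{S}:=S/W$, and $\F$ is a fusion system on $S$ fixing $\W$. For $y\in\ov{S}$ of order $p$, let $S_y$ and $W_y$ be the preimages of $C_{\ov{S}}(y)$ and $\<y\>$. Adding $W_y$ to $\W$ gives a flag $\W_y$ of $S_y$. If $\sigma$ fixes $\W$ and is defined at $y$, then
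\begin{equation}\label{Cent}
(S_y\cap\dom\sigma)\sigma=S_{y\sigma}\cap\im\sigma.
\end{equation}
Let $y^\F$ be the set of images of $y$ under the $\F$-morphisms defined on $W_y$. Let $\F_y$ be the fusion system on $S_y$ generated by those $\F$-morphisms between subgroups of $S_y$ which fix $\W_y$. A \textit{transversal} for $w$ is a family of morphisms $\chi_y\in\Hom_\F(S_y,S_w)$, $y\in w^\F$, with $y\chi_y=w$ and $\chi_w=\id$.

\begin{lemma}\label{Stab}
Let $\F$ be saturated and let $w\in\ov{S}$ have order $p$. If $|S_w|\geq|S_y|$ for all $y\in w^\F$, then $\F_w$ is saturated and $w$ has a transversal.
\end{lemma}

\begin{proof}
For $y\in w^\F$ let $K_y$ be the group of automorphisms of $W_y$ which fix $\W_y$. Then $N_S^{K_y}(W_y)=S_y$ and $N_\F^{K_y}(W_y)=\F_y$. If $\vphi\in\Hom_\F(W_w,S)$ and $y=w\vphi$, then $W_w\vphi=W_y$ and $K_w^\vphi=K_y$. So $W_w$ is fully $K_w$-normalized. By (F4), $\F_w$ is saturated and some $\F$-morphism defined on $S_y$ takes $y$ to $w$. Its image lies in $S_w$ by (\ref{Cent}).
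\end{proof}

Next comes the analogue of Schreier's lemma.

\begin{lemma}\label{Schreier}
Let $\F=\<\Sigma\>_S$, where the members of $\Sigma$ fix $\W$, and let $(\chi_y)$ be a transversal for $w$. Then $\F_w$ is generated by the maps $\chi_y^{-1}\tau\chi_{y\tau}$, where $y\in w^\F$ and $\tau\in\Sigma^\pm$ is defined at $y$.
\end{lemma}

\begin{proof}
These maps are $\F$-morphisms between subgroups of $S_w$ which fix $\W_w$. Conversely, let $\vphi$ be such a morphism, with domain $P$. It is the restriction of a composite $\tau_1\cdots\tau_r$ with $\tau_s\in\Sigma^\pm$. Set $y_s:=w\tau_1\cdots\tau_s$, so $y_0=y_r=w$. By (\ref{Cent}), $P\tau_1\cdots\tau_s\leq S_{y_s}$. Hence, on $P$,
\begin{equation}\label{Tele}
\vphi=(\chi_{y_0}^{-1}\tau_1\chi_{y_1})(\chi_{y_1}^{-1}\tau_2\chi_{y_2})\cdots(\chi_{y_{r-1}}^{-1}\tau_r\chi_{y_r}).\qedhere
\end{equation}
\end{proof}

The following observation lets us find transversals by following elements, without keeping track of subgroups.

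\begin{lemma}\label{Edge}
Let $\F=\<\Sigma\>_S$, where the members of $\Sigma$ fix $\W$. Let $Y\subseteq\ov{S}$, and let $y\in\ov{S}\setminus Y$ have order $p$. Suppose that $Y$ contains every $u\in y^\F$ with $|S_u|>|S_y|$, and that some $\F$-morphism defined on $S_y$ takes $y$ into $Y$. Then there are $u\in y^\F\setminus Y$ and $\tau\in\Sigma^\pm$ with $S_u\leq\dom\tau$ and $u\tau\in Y$.
\end{lemma}

\begin{proof}
Write the morphism as the restriction of $\tau_1\cdots\tau_r$ with $\tau_s\in\Sigma^\pm$. Choose $s$ such that $u:=y\tau_1\cdots\tau_{s-1}\notin Y$ and $u\tau_s\in Y$. Then $S_y\tau_1\cdots\tau_{s-1}\leq S_u\cap\dom\tau_s$. As $|S_u|\leq|S_y|$, it follows that $S_u\leq\dom\tau_s$.
\end{proof}

Set
$$\HH(\F):=\{P: W\leq P\leq S\mbox{ and }C_{\ov{S}}(\ov{Q})\leq\ov{Q}\mbox{ for all }Q\in P^\F\}.$$
This set contains $S$ and is closed under $\F$-conjugacy. Its members are $\F$-centric, and each of them contains the preimage of $Z(\ov{S})$.

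\begin{lemma}\label{Rad}
Every $\F$-centric subgroup $P\notin\HH(\F)$ has a conjugate $Q$ with $\Out_S(Q)\cap O_p(\Out_\F(Q))\neq1$. In particular, if $\F$ is saturated, then it is generated by the groups $\Aut_\F(P)$ with $P\in\HH(\F)$.
\end{lemma}

\begin{proof}
Suppose first that $W\not\leq P$. Then there is $g\in N_W(P)\setminus P$. Each element of $\Aut_\F(P)$ extends to $PW$ and normalizes $W$, so $\Aut_W(P)$ is a normal $p$-subgroup of $\Aut_\F(P)$. It contains $c_g|_P$, which is not inner as $P$ is centric.

Suppose now that $W\leq P$. Choose $Q\in P^\F$ and $g\in S\setminus Q$ with $[Q,g]\leq W$. Then $c_g|_Q$ is not inner and lies in the kernel of the action of $\Aut_\F(Q)$ on $\ov{Q}$. This kernel fixes $\W$, so it is a normal $p$-subgroup. The last assertion follows from (F2) and (F3).
\end{proof}

\section{A criterion for saturation}\label{S3}

\begin{theorem}\label{Step}
Let $z\in Z(\ov{S})$ have order $p$ and set $X:=z^\F$. Then $\F$ is saturated if and only if the following hold:
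\begin{itemize}
\item[(a)] $|X|$ is prime to $p$.
\item[(b)] $\F_z$ is saturated.
\item[(c)] There is a transversal $(\chi_y)_{y\in X}$ for $z$ which, together with $\F_z$, generates $\F$.
\end{itemize}
If $\F$ is saturated, then every transversal for $z$ is as in (c).
\end{theorem}

\begin{proof}
Note that $S_z=S$, and that an $\F$-morphism whose domain contains $W_z$ lies in $\F_z$ if and only if it fixes $z$. Set $\HH:=\HH(\F)$.

\smallskip

Let $\F$ be saturated. By \ref{Stab}, (b) holds and there is a transversal; let $(\chi_y)$ be any one. For $y\in X\cap Z(\ov{S})$ we have $\chi_y\in\Aut_\F(S)$. So $X\cap Z(\ov{S})$ is the orbit of $z$ under $\Aut_\F(S)$. The stabilizer of $z$ contains the Sylow $p$-subgroup $\Inn(S)$, so this orbit has length prime to $p$. As $S$ acts on $X$ with fixed point set $X\cap Z(\ov{S})$, we get (a).

Now let $P\in\HH$ and $\alpha\in\Aut_\F(P)$. Then $z$ and $y:=z\alpha$ lie in $Z(\ov{P})$, so $P\leq S_y$. Hence $\alpha=(\alpha\chi_y)\chi_y^{-1}$ with $\alpha\chi_y$ in $\F_z$. So (c) follows from \ref{Rad}.

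\smallskip

Assume conversely that (a)--(c) hold. We verify the hypotheses of (F5) for $\HH$. The last of them is \ref{Rad}. Regarding $\F_z$ as a fusion system which fixes $\W$, we show first:
\begin{equation}\label{St1}
\HH(\F_z)\subseteq\HH.
\end{equation}
Let $P\in\HH(\F_z)$ and $\vphi\in\Hom_\F(P,S)$, and let $C$ be the preimage of $C_{\ov{S}}(\ov{P\vphi})$. As $z\in Z(\ov{P})$, the element $y:=z\vphi$ lies in $Z(\ov{P\vphi})$. So $P\vphi$ and $C$ are contained in $S_y$. The map $\vphi\chi_y$ lies in $\F_z$, and $C\chi_y$ centralizes $P\vphi\chi_y$ modulo $W$. Therefore $C\chi_y\leq P\vphi\chi_y$, and so $C\leq P\vphi$. This proves (\ref{St1}). We show next:
\begin{equation}\label{St2}
\F\mbox{ is generated by morphisms between members of }\HH.
\end{equation}
Let $\F'$ be the subsystem generated by these morphisms. It contains $\F_z$ by (b), \ref{Rad} and (\ref{St1}). By (c) it remains to show that $\chi_y$ lies in $\F'$ for all $y\in X$. We use downward induction on the order of $P:=S_y$, and we may assume $P\notin\HH$.

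Choose $\vphi\in\Hom_\F(P,S)$ such that the preimage $C$ of $C_{\ov{S}}(\ov{P\vphi})$ is not contained in $P\vphi$. Both $y$ and $z$ lie in $Z(\ov{P})$. So for $u:=y\vphi$ and $v:=z\vphi$, the groups $S_u$ and $S_v$ contain $(P\vphi)C$ and are larger than $P$. By induction, $\chi_u$ and $\chi_v$ lie in $\F'$. As $\vphi\chi_v$ fixes $z$, it lies in $\F_z$, and hence $\vphi$ lies in $\F'$. The map $\rho:=\chi_y^{-1}\vphi\chi_u$ has domain $P\chi_y$ and fixes $z$, so it lies in $\F_z$ too. Thus $\chi_y=\vphi\chi_u\rho^{-1}$ lies in $\F'$, which proves (\ref{St2}). The next step is:
\begin{equation}\label{St3}
\mbox{Every }P\in\HH\mbox{ is receptive in }\F.
\end{equation}
Let $\vphi\in\Iso_\F(Q,P)$ and $N:=N_\vphi$. Let $M$ be the preimage of $\Aut_N(Q)^\vphi$ in $N_S(P)$, so $P\leq M$. We have $z\in\ov{Q}$, and $N$ centralizes $z$. Hence $M$ centralizes $y:=z\vphi$, that is, $M\leq S_y$. Set $R:=P\chi_y$ and $\psi:=\vphi\chi_y\in\Iso_{\F_z}(Q,R)$. Then
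$$\Aut_N(Q)^\psi=\Aut_{M\chi_y}(R),$$
so $N\leq N_\psi$. Being $\F$-centric, $R$ is fully $\F_z$-centralized. By (b) and (F1), $\psi$ extends to some $\hat{\psi}\in\Hom_{\F_z}(N,S)$. The displayed equation gives $N\hat{\psi}\leq(M\chi_y)C_S(R)=M\chi_y$. Therefore $\hat{\psi}\chi_y^{-1}$ is defined on $N$ and extends $\vphi$. This proves (\ref{St3}). Finally we show:
\begin{equation}\label{St4}
\mbox{Every }P\in\HH\mbox{ has a fully automized $\F$-conjugate.}
\end{equation}
As $P\in\HH$, the set of fixed points of $P$ on $X$ is $X\cap Z(\ov{P})$. This set is invariant under $\Aut_\F(P)$, and by (a) its size is prime to $p$. So a Sylow $p$-subgroup $U$ of $\Aut_\F(P)$ fixes some $y\in X\cap Z(\ov{P})$. Then $P\leq S_y$ and $U^{\chi_y}\leq\Aut_{\F_z}(P\chi_y)$. By (b), some $\F_z$-conjugate $R$ of $P\chi_y$ is fully automized in $\F_z$. Now $|\Aut_S(R)|\geq|U|$, so $R$ is fully automized in $\F$.

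By (\ref{St2})--(\ref{St4}), \ref{Rad} and (F5), $\F$ is saturated.
\end{proof}

\section{The proof of Theorem~\ref{TableThm}}\label{S4}

We return to the chief series of Hypothesis~\ref{Hyp}. For any fusion system $\F$ on $S$, the system $\F^{(i-1)}$ fixes the flag $(Z_0,\dots,Z_{i-1})$. With respect to this flag,
$$X_i(\F)=z_i^{\F^{(i-1)}}\quad\mbox{and}\quad(\F^{(i-1)})_{z_i}=\F^{(i)}.$$
Call a table \textit{full for $\F$} if its entries are $\F$-morphisms and $Y_i=X_i(\F)$ for all $i$. The two lemmas below give the two implications of Theorem~\ref{TableThm}.

\begin{lemma}\label{Full}
Let $\F$ be saturated. Then each $\F^{(i)}$ is saturated, $\F^{(n)}=\F_S(S)$, and a full table for $\F$ exists. Every full table is closed and satisfies $\<\T_i\>_S=\F^{(i)}$ for $0\leq i\leq n$.
\end{lemma}

\begin{proof}
By \ref{Step} and induction, each $\F^{(i)}$ is saturated, $|X_i(\F)|$ is prime to $p$, and $z_i$ has a transversal in $\F^{(i-1)}$. These transversals form a full table. The system $\F^{(n)}$ is generated by automorphisms of $S$ of level $n$, and these form a $p$-group. So saturation gives $\F^{(n)}=\F_S(S)$.

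Take any full table. Then $\<\T_n\>_S=\F^{(n)}$, as $\T_n$ is empty. The last assertion of \ref{Step} and downward induction yield $\<\T_i\>_S=\F^{(i)}$ for all $i$. In (T2) we have $y\tau\in X_i(\F)$, and $\chi_y^{-1}\tau\chi_{y\tau}$ is an $\F$-morphism of level $i$. So the table is closed.
\end{proof}

\begin{lemma}\label{Closed}
Suppose a table satisfies (T1) and (T2) for all $i>j$. Then $\<\T_j\>_S$ is saturated.
\end{lemma}

\begin{proof}
Set $\G_i:=\<\T_i\>_S$. Then $\G_n=\F_S(S)$ is saturated. Let $i>j$ and assume that $\G_i$ is saturated. The members of $\T_{i-1}$ have level $i-1$, so $\G:=\G_{i-1}$ fixes $(Z_0,\dots,Z_{i-1})$. The maps $\chi_y^{-1}$ show that $Y_i\subseteq z_i^{\G}$, and equality holds by (T2). Thus $(\chi_y)_{y\in Y_i}$ is a transversal for $z_i$ in $\G$. By \ref{Schreier} and (T2), $\G_{z_i}\subseteq\G_i$. The reverse inclusion holds because the members of $\T_i$ have level $i$. Now (T1) and \ref{Step} show that $\G$ is saturated.
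\end{proof}

\section{Finding a table}\label{S5}

Let $\Sigma$ be a set of maps and $\F=\<\Sigma\>_S$. We describe a procedure which builds a table of $\F$-morphisms, starting from $Y_i=\{z_i\}$ for all $i$.

\smallskip

To \textit{sift} a map $\sigma$, set $\sigma_0:=\sigma$ and carry out the following step for $i=1,\dots,n$. At the start of step $i$, the map $\sigma_{i-1}$ has level $i-1$ and the same domain as $\sigma$.
\begin{itemize}
\item If $Z_i\not\leq\dom\sigma$, stop. Otherwise set $y:=z_i\sigma_{i-1}$. By (\ref{Cent}), $\im\sigma_{i-1}\leq S_y$.
\item If $y\in Y_i$, set $\sigma_i:=\sigma_{i-1}\chi_y$ and go on.
\item If $y\notin Y_i$ and $\im\sigma_{i-1}=S_y$, add $y$ to $Y_i$, set $\chi_y:=\sigma_{i-1}^{-1}$ and stop.
\item If $y\notin Y_i$ and $\im\sigma_{i-1}<S_y$, stop.
\end{itemize}
We call the maps $\sigma_i$ which occur the \textit{residues} of $\sigma$. If $\sigma$ has level $j$, then $\sigma_j=\sigma$.

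\smallskip

The \textit{test maps} of the current table are the members of $\Sigma$ and the maps $\chi_y^{-1}\tau$, where $y\in Y_i$ for some $i$ and $\tau\in\T_{i-1}^\pm$ is defined at $y$. A \textit{round} consists of listing the test maps and sifting each of them. The \textit{completion} of $\Sigma$ is the table obtained by repeating rounds until one of them adds no entry.

There are at most $2|S|$ rounds, each with at most $|\Sigma|+10|S|^2$ test maps. So the completion is found in polynomial time, whether or not $\F$ is saturated. Its entries are $\F$-morphisms, and hence $Y_i\subseteq X_i(\F)$ for all $i$.

\begin{proposition}\label{Completion}
If $\F$ is saturated, then the completion of $\Sigma$ is a full table for $\F$.
\end{proposition}

\begin{proof}
Write $X_i:=X_i(\F)$, and let $Y_i$, $\chi_y$ and $\T_i$ refer to the completion. Assume the assertion is false. Choose $i$ and $y\in X_i\setminus Y_i$ such that first $k:=|S_y|$ is maximal and then $i$ is minimal. We begin with an observation.

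\smallskip

(1) \textit{Let $\vphi$ be an $\F$-morphism of level $j<n$ with $Z_{j+1}\not\leq\dom\vphi$. Then $\vphi$ is a composite of restrictions of $\F$-morphisms of level $j$ whose domains have order larger than $|\dom\vphi|$.}

\smallskip

Indeed, apply \ref{Rad} to the saturated system $\F^{(j)}$ and the flag $(Z_0,\dots,Z_j)$. The members of $\HH(\F^{(j)})$ contain $Z_{j+1}$, so none of them is $\F^{(j)}$-conjugate to $\dom\vphi$. This gives (1).

\smallskip

(2) \textit{For every $j$, each $\F$-morphism $\vphi$ of level $j$ with $|\dom\vphi|>k$ lies in $\<\T_j\>_S$.}

\smallskip

We use downward induction, first on $|\dom\vphi|$ and then on $j$. If $j=n$, then $\vphi$ is inner by \ref{Full}. If $j<n$ and $Z_{j+1}\not\leq\dom\vphi$, we apply (1). Otherwise $u:=z_{j+1}\vphi\in X_{j+1}$ and $\im\vphi\leq S_u$. So $u\in Y_{j+1}$ by the maximality of $k$. The map $\vphi\chi_u$ has level $j+1$ and the same domain as $\vphi$, so it lies in $\<\T_{j+1}\>_S$ by induction. This proves (2).

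\smallskip

(3) \textit{Let $\sigma$ be a test map with $|\dom\sigma|\geq k$. Then each residue $\sigma_j$ of $\sigma$ in the last round lies in $\<\T_j\>_S$.}

\smallskip

Since $\sigma_{j-1}=\sigma_j\chi^{-1}$ for some $\chi\in\T_{j-1}$, it is enough to treat the last residue $\sigma_l$. If $l=n$, then $\sigma_l$ is inner. Suppose $l<n$ and $Z_{l+1}\leq\dom\sigma$. As the sifting stops, $u:=z_{l+1}\sigma_l$ lies in $X_{l+1}\setminus Y_{l+1}$. Hence $|S_u|\leq k\leq|\im\sigma_l|$, and so $\im\sigma_l=S_u$. But then an entry is added in the last round, a contradiction. Therefore $Z_{l+1}\not\leq\dom\sigma$, and $\sigma_l\in\<\T_l\>_S$ by (1) and (2). This proves (3).

\smallskip

(4) \textit{For $0\leq j<i$, each $\F$-morphism $\vphi$ of level $j$ with $|\dom\vphi|\geq k$ lies in $\<\T_j\>_S$.}

\smallskip

We use induction on $j$. The map $\vphi$ is a composite of restrictions of members of $\Sigma^\pm$, and their domains have order at least $k$. So the case $j=0$ follows from (3).

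Let $j>0$ and $P:=\dom\vphi$. By induction, $\vphi$ is the restriction of $\tau_1\cdots\tau_r$ with $\tau_s\in\T_{j-1}^\pm$. Set $y_s:=z_j\tau_1\cdots\tau_s\in X_j$. Then $P\tau_1\cdots\tau_s\leq S_{y_s}$, so $|S_{y_s}|\geq k$. As $j<i$, the choice of $i$ and $y$ gives $y_s\in Y_j$. Thus $\vphi$ factors on $P$ as in (\ref{Tele}). The factor $\chi_{y_{s-1}}^{-1}\tau_s\chi_{y_s}$ is the $j$th residue of the test map $\chi_{y_{s-1}}^{-1}\tau_s$, whose domain has order at least $|P|$. By (3) every factor lies in $\<\T_j\>_S$, which proves (4).

\smallskip

By \ref{Full}, some $\F$-morphism of level $i-1$ with domain $S_y$ takes $y$ to $z_i$. By (4) it lies in $\<\T_{i-1}\>_S$. So \ref{Edge} applies to $\T_{i-1}$, $Y_i$ and $y$. It yields $u\in X_i\setminus Y_i$ and $\tau\in\T_{i-1}^\pm$ with $S_u\leq\dom\tau$ and $u\tau\in Y_i$. The test map $\chi_{u\tau}^{-1}\tau^{-1}$ has level $i-1$ and takes $z_i$ to $u$. By (\ref{Cent}) its image is $S_u$. Sifting it adds an entry in the last round, which is the final contradiction.
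\end{proof}

\section{The proof of Theorem~\ref{MainThm}}\label{S6}

Sifting alone does not decide membership, since the domain of a map need not contain the subgroups $Z_i$. We therefore descend along a chief series of the domain itself. Each step multiplies the number of generators by a factor polynomial in $|S|$, and Proposition~\ref{Completion} brings that number down again.

\begin{proof}[Proof of Theorem~\ref{MainThm}(b)]
Let $\vphi\colon P\to S$ be the given map. Choose a chief series $1=P_0<\dots<P_r=P$ and elements $x_j\in P_j\setminus P_{j-1}$. For $j=0,\dots,r$ we either find that $\vphi$ is not in $\F$, or construct the following:
\begin{itemize}
\item a subgroup $T\leq S$ with a flag $\W=(W_0,\dots,W_j)$;
\item a set $\Delta$ of at most $2|S|$ maps between subgroups of $T$, all fixing $\W$, such that $\E:=\<\Delta\>_T$ is saturated;
\item injective homomorphisms $\alpha,\beta\colon P\to T$ with $P_l\alpha=P_l\beta=W_l$ and $x_l\alpha\equiv x_l\beta$ modulo $W_{l-1}$ for $1\leq l\leq j$, such that $\vphi$ lies in $\F$ if and only if $\alpha^{-1}\beta$ lies in $\E$.
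\end{itemize}
For $j=0$ take $T=S$, let $\Delta$ be the completion of $\Sigma$, let $\alpha$ be the inclusion and $\beta=\vphi$. Then $\E=\F$ by \ref{Completion} and \ref{Full}.

\smallskip

Suppose the data are given for some $j<r$. We use the notation of Section~\ref{S2} for $T$, $\W$ and $\E$. Let $u$ and $v$ be the images of $x_{j+1}\alpha$ and $x_{j+1}\beta$ in $T/W_j$. They have order $p$, and $P\alpha\leq T_u$ and $P\beta\leq T_v$. Compute $X:=u^\E$ by applying members of $\Delta^\pm$ repeatedly. As $\alpha^{-1}\beta$ takes $u$ to $v$, the map $\vphi$ is not in $\F$ unless $v\in X$. So assume $v\in X$, and choose $w\in X$ with $|T_w|$ maximal.

To find a transversal for $w$, start with $Y=\{w\}$ and $\chi_w=\id$. As long as there are $y\in X\setminus Y$ and $\tau\in\Delta^\pm$ with $T_y\leq\dom\tau$ and $y\tau\in Y$, add $y$ to $Y$ and set $\chi_y:=(\tau\chi_{y\tau})|_{T_y}$. This process ends with $Y=X$. For otherwise we could choose $y\in X\setminus Y$ with $|T_y|$ maximal and continue by \ref{Stab} and \ref{Edge}.

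By \ref{Stab}, $\E_w$ is saturated, and \ref{Schreier} gives a generating set for it with $O(|S|^2)$ elements. Choose a chief series of $T_w$ which begins with $\W_w$, and let $\Delta'$ be the completion of that generating set with respect to this series. By \ref{Completion} and \ref{Full}, $\Delta'$ generates $\E_w$. The first $j+1$ basic orbits of $\E_w$ are singletons, so all members of $\Delta'$ fix $\W_w$.

Set $\alpha':=\alpha\chi_u$ and $\beta':=\beta\chi_v$. Then $\alpha^{-1}\beta$ lies in $\E$ if and only if $\alpha'^{-1}\beta'$ does. The latter is a map between subgroups of $T_w$ which fixes $\W_w$, so it lies in $\E$ if and only if it lies in $\E_w$. Hence $T_w$, $\W_w$, $\Delta'$, $\alpha'$ and $\beta'$ are the required data for $j+1$.

\smallskip

For $j=r$, the map $\alpha^{-1}\beta$ is an automorphism of $W_r$. The group $\Aut_\E(W_r)$ fixes $\W$ and is thus a $p$-group. As $W_r$ is normal in $T$, it is fully automized, and so $\Aut_\E(W_r)=\Aut_T(W_r)$. It only remains to compare $\alpha^{-1}\beta$ with conjugation by each element of $T$.

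There are at most $n$ stages. Each takes polynomial time, since the size of $\Delta$ is bounded independently of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}(a)]
Choose a chief series of $S$ and compute the completion $\T$ of $\Sigma$. Check (T1) and (T2) for $i=n,n-1,\dots,1$ in this order, and stop if a check fails. When we reach $i$, the system $\<\T_i\>_S$ is saturated by \ref{Closed}. So membership in it can be decided by part (b). If all checks succeed, then $\<\T\>_S$ is saturated, and we use (b) once more to test whether it contains $\Sigma$. In total there are at most $10|S|^2+|\Sigma|$ membership tests.

If every test succeeds, then $\F=\<\T\>_S$, since $\T$ consists of $\F$-morphisms. So $\F$ is saturated and is generated by fewer than $2|S|$ maps. Conversely, if $\F$ is saturated, then every test succeeds by \ref{Completion} and \ref{Full}.
\end{proof}

\section{Final Remarks and Examples}\label{S7}

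\subsection{Control of fusion}
A saturated subsystem on $S$ can be recognized as the whole system from its effect on a single chief series.

\begin{corollary}
Let $\D\subseteq\F$ be saturated fusion systems on $S$. Then $\D=\F$ if and only if $|X_i(\D)|=|X_i(\F)|$ for all $i$. In particular, $\D=\F$ if $\Hom_\D(Z_i,S)=\Hom_\F(Z_i,S)$ for all $i$.
\end{corollary}

\begin{proof}
We have $X_i(\D)\subseteq X_i(\F)$. If equality holds for all $i$, then a full table for $\D$ is full for $\F$, and it generates both systems by \ref{Full}.
\end{proof}

The next lemma is standard. Applied to a full table, it shows that each essential subgroup is conjugate to $S_y$ for some $y$ in a basic orbit, which is a form of the theorem of Gautam mentioned in the introduction.

\begin{lemma}\label{Ess}
Let $\F=\<\Sigma\>_S$ be saturated and let $E$ be essential. Then the domain of some member of $\Sigma$ is $\F$-conjugate to $E$.
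\end{lemma}

\begin{proof}
For $Q\in E^\F$ choose $\nu_Q$ as in (F1), with $\nu_E=\id$. If $\tau\in\Sigma^\pm$ and $Q<\dom\tau$, then $\nu_Q^{-1}\tau\nu_{Q\tau}$ is defined on $N_{\dom\tau}(Q)\nu_Q>E$. So it restricts to an element of $H_E$. If the assertion were false, every element of $\Aut_\F(E)$ would be a product of such restrictions, contrary to (F3).
\end{proof}

\subsection{Products}
Let $\F$ be saturated, let $\F_0$ be a normal subsystem of $\F$ on $S_0\neq1$, and let $S_0\leq T\leq S$. For $P\leq T$, let $\Ac(P)$ be the group generated by the $p'$-elements of $\Aut_\F(P)$ which centralize $P/(P\cap S_0)$ and restrict to $\F_0$-automorphisms of $P\cap S_0$. In \cite{Hen}, the product $\F_0T$ is defined as the system on $T$ generated by the groups $\Ac(P)$ for all $P$ with $P\cap S_0\in\F_0^c$. Fewer than $2|S_0|$ of these subgroups suffice, and they can be read off from $\F_0$ and $T$.

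\begin{corollary}
Choose a chief series $(Z_i)$ of $T$ with $Z_m=S_0$. Then $X_i(\F_0T)=X_i(\F_0)$ for $i\leq m$, and $X_i(\F_0T)=\{z_i\}$ for $i>m$. Moreover,
$$\F_0T=\<\Ac(T_y): y\in X_1(\F_0)\cup\dots\cup X_m(\F_0),\ T_y\cap S_0\in\F_0^c\>_T.$$
\end{corollary}

\begin{proof}
Set $\D:=\F_0T$, which is saturated by \cite[Thm.~1]{Hen}. By \cite[4.1]{Hen}, a $\D$-morphism defined on a subgroup of $S_0$ is a conjugation by an element of $T$ followed by an $\F_0$-morphism. By definition of $\D$, each $\D$-morphism induces on $T/S_0$ the restriction of an inner automorphism. These two facts give the basic orbits.

Let $\mathcal{P}$ be the set of subgroups $T_y$ in the displayed formula, so $T\in\mathcal{P}$. Let $E$ be essential in $\D$. The condition $P\cap S_0\in\F_0^c$ is invariant under $\D$-conjugacy by \cite[2.4]{Hen}. So \ref{Ess}, applied to the defining generators of $\D$, gives $E\cap S_0\in\F_0^c$. Applied to a full table, it now shows that $E$ is conjugate to some $P\in\mathcal{P}$. For $P\in\mathcal{P}$ we have $\Ac(P)=O^p(\Aut_\D(P))$ by \cite[4.7]{Hen}.

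Let $\D'$ be the right hand side of the formula. It contains $\Aut_\D(T)=\Ac(T)\Inn(T)$. By (F2) and downward induction on $|E|$, it is enough to show that $\D'$ contains $\Aut_\D(E)$, given that it contains all $\D$-morphisms with larger domain. By (F1) there is $\nu\in\Hom_\D(N_T(P),T)$ with $P\nu=E$, and $\nu$ lies in $\D'$. So $\D'$ contains $\Ac(P)^\nu\Aut_T(E)=\Aut_\D(E)$.
\end{proof}

Given generators for $\F_0T$, Theorem~\ref{MainThm}(b) decides for every $P\leq T$, centric or not, whether a given automorphism of $P$ lies in $\Aut_{\F_0T}(P)$.

\subsection{The size of generating sets}
The following example has so many essential subgroups that no set of generating morphisms is of size polynomial in $\log|S|$.

\begin{ex}\label{Many}
Let $k\geq1$. Regard functions $\mathbb{F}_p^k\to\mathbb{F}_p$ as polynomials of degree less than $p$ in each variable. Choose $d\geq0$ such that the number $b$ of monomials of total degree $d+1$ is maximal, so $b\geq(p^k-1)/k(p-1)$. Let $R$ be the $p$-group of permutations
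$$(x,t)\mapsto(x+a,\,t+g(x)),\qquad a\in\mathbb{F}_p^k,\quad\deg g\leq d,$$
of $\Omega:=\mathbb{F}_p^k\times\mathbb{F}_p$. For $\deg f\leq d+1$, let $A_f\leq R$ consist of the permutations with $g(x)=f(x+a)-f(x)$. The orbits of $A_f$ are the graphs of the $p$ functions $f+c$ with $c$ constant. Hence $N_R(A_f)=A_f\times C$, where the group $C$ of translations of $t$ permutes these orbits regularly. Moreover, $A_f$ and $A_{f'}$ can be conjugate in $R$ only if $\deg(f-f')\leq d$.

Let $(F,q)=(\mathbb{F}_p,2)$ if $p$ is odd, and $(F,q)=(\mathbb{F}_4,3)$ if $p=2$. Let $C_q$ act on $F$ by multiplication, and set
$$G:=(F\rtimes C_q)\wr_\Omega R,\quad M:=F^\Omega,\quad S:=M\rtimes R,\quad\F:=\F_S(G).$$
As $C_G(M)=M$, the subgroup $E_f:=MA_f$ is centric and
$$\Out_\F(E_f)\cong N_G(E_f)/E_f\cong C_q\wr C_p.$$
This group has a non-normal Sylow $p$-subgroup of order $p$, namely $N_S(E_f)/E_f$. So $E_f$ is essential. Projecting $G$ onto $R$ shows that the subgroups $E_f$ fall into at least $p^b$ conjugacy classes. On the other hand, $p^{k+1}\leq\log_p|S|\leq4p^{k+1}$. By \ref{Ess}, every generating set for $\F$ has at least $p^b\geq|S|^{c/\log\log|S|}$ elements, where $c>0$ depends only on $p$.
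\end{ex}

\subsection{Fusion systems which are not saturated}

\begin{proof}[Proof of Proposition~\ref{HardProp}]
Take a $3$-SAT formula with $v$ variables and $t\geq1$ distinct clauses, so $t=O(v^3)$. Let $m$ be minimal with $m^2\geq v$ and $p^m>t$. Then $m=O(\sqrt{v})$. Identify the variables with distinct positions in an $m\times m$ matrix over $\mathbb{F}_p$, and read an entry as true if it is nonzero. Choose distinct column vectors $c_0=0,c_1,\dots,c_t$ of length $m$.

Let $S$ be the additive group of triples $(u,x,e)$, where $u$ and $x$ are row vectors of length $m$ and $e\in\mathbb{F}_p$. Let $\Sigma$ consist of the following maps.
\begin{itemize}
\item[(i)] For $r\in\{0,t\}$, $1\leq j\leq m$ and each column vector $a$, take the map which adds $ua$ to the coordinate $x_j$, on the subgroup defined by $e=uc_r$.
\item[(ii)] For $1\leq r\leq t$, let $J$ be the set of the at most three columns in which the variables of clause $r$ lie. For each choice of columns $(a_j)_{j\in J}$ satisfying this clause, take the map which adds $u(c_r-c_{r-1})$ to $e$, on the subgroup defined by $e=uc_{r-1}$ and $x_j=ua_j$ for $j\in J$.
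\end{itemize}
Both $|S|$ and $|\Sigma|$ are $2^{O(\sqrt{v})}$.

For a matrix $M$ and $0\leq r\leq t$, let $\iota_{M,r}$ be the embedding $u\mapsto(u,uM,uc_r)$. If a member of $\Sigma^\pm$ is defined on the image of $\iota_{M,r}$, then composing with it gives another such embedding. The maps in (i) change a column of $M$ arbitrarily, and they apply only if $r\in\{0,t\}$. The maps in (ii) and their inverses keep $M$ and pass between $r-1$ and $r$. This passage is possible if and only if $M$ satisfies clause $r$.

In any sequence of moves from $\iota_{0,0}$ to $\iota_{0,t}$, the matrix is constant from the last visit to $r=0$ until the next visit to $r=t$. That matrix satisfies all clauses. Conversely, a satisfying matrix yields such a sequence. So $\iota_{0,0}^{-1}\iota_{0,t}$ lies in $\<\Sigma\>_S$ if and only if the formula is satisfiable.
\end{proof}

\subsection{What is left open}
Theorem~\ref{MainThm}(b) tests a given map. We do not know whether one can decide in polynomial time that two subgroups are conjugate in a saturated fusion system, or compute generators for $\Aut_\F(P)$. For the same reason, we do not obtain generators for $\F_0T$ in polynomial time from generators for $\F$ and $\F_0$. We have not implemented the algorithms or tried to optimize their running times.

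\end{document}
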